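\documentclass[10pt,letterpaper]{amsart}

\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{Algebraizable singularities are determined by their holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
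We prove that two algebraizable non--dicritic singularities of foliations on $(\C^2,0)$ with the same generic leading part and the same non--abelian holonomy are analytically conjugate. Without algebraizability, such germs of order $n$ have $(n-2)(n-3)/2$ moduli. As a consequence we identify the algebraizable germs among those with solvable non--abelian holonomy, and we obtain non--algebraizable germs with a Liouvillian first integral. The proof is by reduction modulo $p$. The same method gives a non--algebraizable equation whose only non--polynomial ingredient is $e^x$.
\end{abstract}

\maketitle

\section{Introduction}

A germ of holomorphic foliation on $(\C^2,0)$ is \emph{algebraizable} if it is analytically conjugate to the germ of a foliation of a projective surface at a smooth point of that surface. Genzmer and Teyssier \cite{GT} showed by a Baire argument that some saddle--nodes are not algebraizable. Ram\'{\i}rez \cite{Ram} gave the first explicit example, a germ whose formal invariants generate a field of infinite transcendence degree. Both arguments compare the finitely many parameters of an algebraic foliation with the infinitely many parameters of a germ. They give no information on germs that differ from an algebraic one by finitely many parameters, and they leave open Casale's problem \cite{Cas} of identifying the algebraizable singularities. That problem is the subject of this paper.

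Fix $n\geq2$, pairwise independent linear forms $l_0,\ldots,l_n$ and numbers $\lambda_0,\ldots,\lambda_n\in\C\setminus\Q$ with sum $1$. Put
\[ T=l_0\cdots l_n,\qquad \omega_0=T\sum_{j=0}^n\lambda_j\frac{dl_j}{l_j}, \]
and let $\V(\omega_0)$ be the set of germs of holomorphic 1--forms with leading homogeneous part $\omega_0$. We call $\omega_0$ \emph{generic} if $\lambda_1,\ldots,\lambda_n$ are algebraically independent over the field generated by the coefficients of the $l_j$. For $\omega\in\V(\omega_0)$, the exceptional line $E$ of the blow--up of the origin is invariant, and $E^*=E\setminus\{T=0\}$ is a leaf. The \emph{holonomy} of $\omega$ is the representation $\rho_\omega\colon\pi_1(E^*)\to\Diff(\C,0)$ of this leaf. Two forms have \emph{the same holonomy} if their representations are conjugate by an element of $\Diff(\C,0)$.

The holonomy does not determine the germ. Mattei's equisingular unfoldings \cite{Mat} preserve it and depend on $(n-1)(n-2)/2$ essential parameters. Of these, $n-2$ move the tangent cone and $(n-2)(n-3)/2$ leave $\omega_0$ fixed. The latter correspond to the additional invariant in the solution of Thom's classification problem by Ortiz--Bobadilla, Rosales--Gonz\'alez and Voronin \cite{ORV}. We show that they disappear for algebraizable germs.

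Our strategy is the following. The Taylor coefficients of an algebraic foliation lie in a finitely generated ring, so they can be reduced modulo almost every prime $p$. An unfolding is obtained by cutting a neighborhood of $E$ in two and gluing it back with the flow $\exp(fX)$ of a vector field tangent to the leaves. This flow contains the term $(fX)^p/p!$. Modulo $p$ the derivation $(fX)^p$ is no longer tangent to the leaves, and we prove that the resulting denominator cannot be removed by any change of coordinates.

\begin{theorem}\label{thm:main}
Let $\omega_0$ be generic and let $\omega,\omega'\in\V(\omega_0)$ have the same non--abelian holonomy. If both foliations are algebraizable, then they are analytically conjugate.
\end{theorem}

\begin{remark}
No relation between the two surfaces and no bound on degrees is assumed. The statement has new content for $n\geq4$. It is false for abelian holonomy: the forms $g_0\cdots g_n\sum\lambda_j\,dg_j/g_j$, with $g_j=l_j+\cdots$ polynomials, all have the same linear holonomy, and for $n\geq4$ their separatrices are not all isomorphic. The tangent cone must be fixed, since the proof of Corollary \ref{cor:solvable} realizes one affine holonomy by polynomial forms with arbitrary tangent cone. We do not determine the weakest admissible condition on the $\lambda_j$.
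\end{remark}

Let $X$ be the vector field dual to $\omega$, and let $f$ be a linear combination of the $(n-2)(n-3)/2$ monomials $x^{-a}y^{-b}$ with $a,b\geq1$ and $a+b\leq n-2$. Cut a neighborhood of $E$ along $|x|=|y|$, glue it back by the time--one map of $fX$, and contract $E$. We denote the resulting germ by $\F_f$.

\begin{corollary}\label{cor:glue}
Let $\omega_0$ be generic and let $\omega\in\V(\omega_0)$ be algebraizable, with non--abelian holonomy. Then $\F_f$ has leading part $\omega_0$ and the same holonomy as $\omega$, and it is algebraizable only for $f=0$.
\end{corollary}

For solvable holonomy we obtain a complete answer to the identification problem.

\begin{corollary}\label{cor:solvable}
Let $\omega_0$ be generic and let $\omega\in\V(\omega_0)$ have solvable non--abelian holonomy. Then $\omega$ is algebraizable if and only if its foliation is analytically conjugate to that of
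\begin{equation}\label{eq:bernoulli}
\omega_0+b(x,y)(x\,dy-y\,dx)
\end{equation}
for a homogeneous polynomial $b$ of degree at least $n$. For every $n\geq4$ there are non--algebraizable germs of order $n$ with a Liouvillian first integral.
\end{corollary}

The method also applies to the family studied in \cite{Ram}, and shows that no transcendence of the coefficients is needed there.

\begin{theorem}\label{thm:exp}
Let $n=2$, $(l_0,l_1,l_2)=(x,y,x-y)$, and let $\lambda_0,\lambda_1,\lambda_2$ be any non--rational numbers with sum $1$. Then $\omega_0+x^2e^x(x\,dy-y\,dx)$ is not algebraizable.
\end{theorem}

Corollary \ref{cor:solvable} should be compared with the known positive results. Casale \cite{Cas} and Calsamiglia--Sad \cite{CS} algebraized the germs with a meromorphic first integral that become regular after one blow--up, and Genzmer--Mol \cite{GM} proved that every meromorphic function germ in two variables is equivalent to an algebraic one. These results therefore do not extend to Liouvillian first integrals. As for the tools, the use of $X^p$ to produce an integrating factor in characteristic $p$ is known, see \cite{LPT,MP}. The idea that an isomonodromic deformation has non--zero $p$--curvature, given by the $p$--th power of its Kodaira--Spencer class, goes back to Katz \cite{Katz}. Lam and Litt \cite{LL1,LL2} developed it for moduli of flat connections, and related it to integrality of solutions. Formula \eqref{eq:jump} below plays the role of Katz's formula in our setting.

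\section{Formal conjugacies of non--dicritic singularities}

Write $\omega=A\,dy-B\,dx$ and $X=A\partial_x+B\partial_y$, with leading parts $A_0,B_0,X_0$. Thus $\omega(V)=\det(X,V)$ for a vector field $V$. The forms $A_0,B_0$ are coprime, so the ideal they generate contains all forms of degree at least $2n-1$. Hence for $g\in\{x,y\}$ there is a homogeneous vector field $Y_g$ with components in $\C[x,y,1/g]$ such that
\[ \omega_0(Y_g)=1. \]
Both facts hold over any ring that contains the coefficients of $\omega_0$ and the inverse of the resultant of $A_0,B_0$.

We give \emph{weight} $i$ to homogeneous vector fields, 1--forms and 2--forms whose coefficients have degree $1+i$, $n+i$ and $2n+i$ respectively, and to homogeneous functions of degree $n+1+i$. Terms of weight at least $N$ are denoted by $O(N)$. Put
\[ D_\omega h=dh\wedge\omega-h\,d\omega,\qquad D_0=D_{\omega_0}. \]
Then $L_V\omega\wedge\omega=D_\omega(\omega(V))$, and $D_\omega F=0$ means that $\omega/F$ is closed. With $t=y/x$ we have $\omega_0/T=dx/x+\theta\,dt$, where $\theta=\sum\lambda_j\theta_j$ and $\theta_j=\partial_t\log l_j(1,t)$. A rational function of weight $i$ has the form $Tx^i\phi(t)$, and
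\begin{equation}\label{eq:D0}
D_0\big(Tx^i\phi\big)=-T^2x^{i-2}\,(\phi'-i\theta\phi)\,dx\wedge dy .
\end{equation}

\begin{lemma}\label{lem:D0}
Let $k$ be a field over which the $l_j$ are pairwise independent and no $\lambda_j$ lies in the prime field. Let $h\in k(x,y)$ have weight $i\geq1$.
\begin{enumerate}[(a)]
\item Suppose $D_0h=0$. If $i\neq0$ in $k$, then $h=0$. If $k$ has characteristic $p$ and $p\mid i$, then $h/T\in k(x^p,y^p)$.
\item If $k=\C$, every polar line of $h$ is a polar line of $D_0h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The residues of $\phi'/\phi$ lie in the prime field, and those of $i\theta$ do not if $i\neq0$. If $i=0$ in $k$, the equation is $\phi'=0$. This proves (a). For (b), choose coordinates in which the line is $t=c$. If it is not a component of $T=0$, then $\phi'$ has a pole of higher order than $\theta\phi$. If it is $l_j=0$, then $\phi$ has a pole of order $e\geq2$, and $\phi'-i\theta\phi$ has a pole of order $e+1\geq3$ because $e+i\lambda_j\neq0$.
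\end{proof}

\begin{definition}
A \emph{transformation} is a series $\Phi=\id+V_1+V_2+\cdots$, where $V_i$ is a homogeneous rational vector field of weight $i$. It is a \emph{conjugacy} from $\omega$ to $\omega'$ if $\Phi^*\omega'\wedge\omega=0$. It is a \emph{formal conjugacy} if moreover all the $V_i$ are polynomial.
\end{definition}

Transformations form a group under composition. So do those with components in $\Lambda[x,y,1/g]$, for a ring $\Lambda$ and a monomial $g$, since substitution in a Laurent monomial involves only integers. The part of weight $i$ of the equation $\Phi^*\omega'\wedge\omega=0$ reads
\begin{equation}\label{eq:rec}
D_0(\omega_0(V_i))=\mathcal{E}_i,
\end{equation}
where $\mathcal E_i$ is a polynomial with integer coefficients in $x,y$, in the coefficients of $\omega,\omega'$ of weight at most $i$, and in the components of $V_1,\ldots,V_{i-1}$ and their first derivatives. If $u$ is a series of homogeneous rational functions and $uX=O(1)$, then $\exp(uX)=\sum_r(uX)^r(\id)/r!$ is a conjugacy from $\omega$ to itself.

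\begin{lemma}\label{lem:modify}
Let $\Phi$ be a conjugacy between forms $\omega,\omega'\in\V(\omega_0)$ with coefficients in a field $K\subset\C$.
\begin{enumerate}[(a)]
\item If $W$ has weight $i$ and $\omega_0(W)=\omega_0(V_i)$, there is a conjugacy beginning with $\id+V_1+\cdots+V_{i-1}+W$.
\item Let $g\in\{1,x,y\}$. If $V_1,\ldots,V_{i-1}$ have components in $K[x,y,1/g]$, then $\omega_0(V_i)\in K[x,y,1/g]$.
\item Every conjugacy $\Theta$ from $\omega$ to itself has the form $\exp(uX)$. The terms of $u$ have poles only where those of $\Theta$ do.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $W-V_i=uX_0$ for some $u$. Take $\Phi\circ\exp(uX)$.

(b) By \eqref{eq:rec} and Lemma \ref{lem:D0}, $\omega_0(V_i)$ lies in $\C[x,y,1/g]$ and is the unique solution of a linear system defined over $K$.

(c) Suppose that $\exp(uX)$ agrees with $\Theta$ in weights less than $i$. By \eqref{eq:rec}, the difference $W$ of their terms of weight $i$ satisfies $D_0(\omega_0(W))=0$. So $W=u_iX_0$, where $u_i=\det(W,Y_g)$ for either choice of $g$. Replace $u$ by $u+u_i$ and continue.
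\end{proof}

Let $g\in\{x,y\}$. Applying (a) and (b) repeatedly with $W=\omega_0(V_i)Y_g$, we see that if the first terms of a conjugacy are defined over $K[x,y,1/g]$, the remaining ones can be chosen over this ring too.

We shall also use the equation beyond its first order. Let $\Phi$ be a conjugacy and $N\geq1$. Write $\Phi=\Phi^-\circ(\id+U)$, where $\Phi^-=\id+V_1+\cdots+V_{N-1}$ and $U=V_N+O(N+1)$. Put
\[ \eta=(\Phi^-)^*\omega',\qquad v=\eta(Y_g)/\omega(Y_g)=1+\cdots. \]
Then $\Phi^*\omega'=\eta+L_U\eta+O(2N)$. In particular $\eta\wedge\omega=O(N)$, and therefore
\begin{equation}\label{eq:linear}
\eta=v\,\omega+O(N),\qquad \eta\wedge\omega+v\,D_\omega(\omega(U))=O(2N).
\end{equation}

The next three lemmas relate conjugacies to holonomy.

\begin{lemma}\label{lem:hol}
Suppose that $\rho_\omega$ and $\rho_{\omega'}$ are conjugate by a germ $\sigma$ tangent to the identity. Then there is a conjugacy $\Psi$ from $\omega$ to $\omega'$ which, in the chart $(x,t)$, converges near each point of $E^*$.
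\end{lemma}

\begin{proof}
In this chart the foliations are given by $dx/dt=-\theta x+O(x^2)$, and the coefficients of the powers of $x$ are rational in $t$. Transport $\sigma$ along the leaves of the two foliations. By hypothesis the result does not depend on the path. It is a map $(x,t)\mapsto(\psi(x,t),t)$, holomorphic near $E^*$, with $\psi=x+\sum_{i\geq1}\psi_i(t)x^{i+1}$. The function $\psi_i'-i\theta\psi_i$ is a polynomial in $\psi_1,\ldots,\psi_{i-1}$ with rational coefficients. Since $\theta\,dt$ has simple poles, induction shows that the single--valued function $\psi_i$ has moderate growth at the punctures and at infinity. So it is rational. Take $V_i=x^i\psi_i(t)(x\partial_x+y\partial_y)$.
\end{proof}

\begin{lemma}\label{lem:nonab}
If $\rho_\omega$ is non--abelian, there is an $s$ such that no polynomial $F=T+F_1+\cdots+F_s$, with $F_i$ of weight $i$, satisfies $D_\omega F=O(s+1)$.
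\end{lemma}

\begin{proof}
Otherwise these polynomials, which are unique by Lemma \ref{lem:D0}, define a series $F$ such that $\omega/F$ is closed. The holonomy preserves the restriction of $\omega/F$ to a transversal. This restriction is $(1+O(x))\,dx/x$, which equals $dw/w$ in a formal coordinate $w$. So the holonomy is linear in $w$, hence abelian.
\end{proof}

Convergence statements of the following kind are known, see \cite{CM,LF,ORV,Tru}. We include a proof in the form we need.

\begin{lemma}\label{lem:conv}
Under the hypothesis of Lemma \ref{lem:hol}, if there is a formal conjugacy $\Phi$ from $\omega$ to $\omega'$, then there is a convergent one.
\end{lemma}

\begin{proof}
Choose linear coordinates such that $A_0$ is squarefree and prime to $xT$. This is possible because $A_0,B_0$ span a pencil without base points. Let $H=x\cdot(\text{unit})$ be a holomorphic first integral of $\omega'$ near a point of $E^*$ in the chart $(x,t)$. By Lemma \ref{lem:modify}(c), $\Phi=\Psi\circ\exp(uX)$, so
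\[ H\circ\Phi=H\circ\Psi\quad\text{converges}. \]
This holds for every formal conjugacy. We shall modify $\Phi$ so that $\hat G=x\circ\Phi$ converges too.

Let $A'$ be the coefficient of $dy$ in $\omega'$, and let $a$ be the Taylor polynomial of degree $3n$ of $A'\circ\Phi$. The lines $A_0=0$ are simple and not invariant, so $A_0$ and $X_0(A_0)$ are coprime and generate all forms of degree at least $3n-2$. Composing $\Phi$ with $\exp(uX)$, for a form $u$ of positive degree, changes $A'\circ\Phi$ by $uX_0(A_0)$ and higher terms. Proceeding degree by degree, we arrange that $A'\circ\Phi$ is $a$ times a unit. Then $X\hat G=av$ with $v(0)=1$.

Now $\Phi$ maps each of the $n$ smooth branches of $a=0$ to a branch of $A'=0$, on which a suitable $H$ is a coordinate. So $\hat G$ converges on each branch of $a=0$. So does $\partial_y\hat G$, because $X\hat G$ vanishes on the branch and $X$ is not tangent to it. By Weierstrass division, $\hat G=G+a^2r$ with $G\in\C[[x]][y]$ of degree less than $2n$ in $y$. The coefficients of $G$ are obtained by Hermite interpolation on the branches, so $G$ converges.

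Let $\mm$ be the maximal ideal of $\C[[x,y]]$, and suppose $r\in\mm^j$. The derivation $arX$ sends $\hat G$ to $a^2rv$, and sends $a^2\mm^j$ into $a^2\mm^{j+1}$. Hence $\hat G\circ\exp(-arX)\in G+a^2\mm^{j+1}$, and $X$ still sends this series to $a$ times a unit with constant term $1$. Iterating, we reach $x\circ\Phi=G$.

Near a point of $E^*$ where $\theta\neq0$, the functions $x$ and $H/x$ are coordinates, and their compositions with $\Phi$ converge. Thus $|V_i(1,t)|\leq C^i$ on a disc in $t$. Since $V_i(1,t)$ has degree at most $i+1$, Cauchy's inequalities give a similar bound on the unit ball of $\C^2$.
\end{proof}

\section{Reduction modulo $p$}

We call a form \emph{arithmetic} if all its Taylor coefficients lie in a finitely generated subring $R$ of $\C$. An algebraizable $\omega\in\V(\omega_0)$ is conjugate to an arithmetic form in $\V(\omega_0)$ by a convergent map tangent to the identity. Indeed, take regular functions on the surface that are \'etale at the point and agree with $x,y$ to first order, and take a regular 1--form defining the foliation. These data are defined over a finitely generated ring $R$, and the two functions can be assumed \'etale over $R$. The completed local ring along the point is then $R[[x,y]]$.

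We always assume that $R$ is smooth over $\Z$ and contains the $\lambda_j$, the coefficients of the $l_j$, and the inverses of the $\det(l_i,l_j)$ and of the resultant of $A_0,B_0$. Let $K$ be its fraction field. If $\pp$ is a prime of $R$ minimal over a prime number $p$, then $R_\pp$ is a discrete valuation ring with uniformizer $p$. Its residue field is denoted by $k$. A series is \emph{integral} if its coefficients lie in $R_\pp$. When no $\lambda_j$ reduces to an element of $\Fp$, Lemma \ref{lem:D0}(a) gives the following, for Laurent polynomials $h$ over $K$:
\begin{equation}\label{eq:integral}
\text{if $h$ has weight prime to $p$ and $D_0h$ is integral, then $h$ is integral.}
\end{equation}
To see this, multiply $h$ by the least power of $p$ that makes it integral, and reduce.

Over $k$ the operator $X^p$ is a vector field commuting with $X$. Hence
\[ P=\omega(X^p)=P_0+P_1+\cdots \]
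satisfies $D_\omega P=0$. Here $P_s$ is a polynomial of weight $p(n-1)+s$.

\begin{lemma}\label{lem:P0}
Put $\mu_j=\lambda_j^p-\lambda_j$. Then $P_0=Tq$, where $q=(T/x^2)^p\sum_j\mu_j\theta_j^p$.
\end{lemma}

\begin{proof}
The functions $c_j=X_0(l_j)/l_j=Tx^{-2}(\theta-\theta_j)$ satisfy $\sum\lambda_jc_j=0$. Jacobson's formula gives $X_0^p(l_j)/l_j=c_j^p+X_0^{p-1}(c_j)$. Therefore
\[ P_0/T=\sum\lambda_jc_j^p=-\sum\mu_jc_j^p, \]
and we conclude because $\sum\mu_j=0$.
\end{proof}

The following lemma is the only place where genericity and the non--abelian hypothesis are used.

\begin{lemma}\label{lem:good}
Let $\omega_0$ be generic, and let $\omega$ have coefficients in $R$ and non--abelian holonomy. For every large $p$ there is a prime $\pp$ as above such that
\begin{enumerate}[(i)]
\item no $\lambda_j$ reduces to an element of $\Fp$;
\item there is no linear form $\ell$ over $\bar k$ such that $\ell^p$ divides all of $P_0,\ldots,P_{p-1}$.
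\end{enumerate}
\end{lemma}

\begin{proof}
After a rational linear change of coordinates and a rescaling we may assume $l_j=y-t_jx$. Then
\[ q=x^{p(n-1)}\kappa(t^p),\qquad \kappa(z)=\sum_j\mu_j\prod_{i\neq j}(z-t_i^p). \]
By Lagrange interpolation, $(\mu_j)\mapsto\kappa$ is a linear isomorphism from the hyperplane $\sum\mu_j=0$ onto the polynomials of degree at most $n-1$. We shall choose $\pp$ so that $\kappa$ is irreducible of degree $n-1$ over $k$.

We are free to invert finitely many elements of $R$. The linear system of Lemma \ref{lem:nonab} has no solution over $K$, so we may assume that it has none over any residue field of $R$. Let $R_0=\Z[t_j,(t_i-t_j)^{-1}]$. By genericity $R_0[\lambda_1,\ldots,\lambda_n]$ is a polynomial ring. After localizing $R$ and $R_0$, we may assume that $R$ is smooth over this polynomial ring, that $R_0$ is smooth over $\Z$, and that the image of $\Spec R$ contains $\{\Delta\neq0\}$, where $\Delta\in R_0[\lambda_1,\ldots,\lambda_n]$ has a coefficient that is a unit.

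Let $p>\max(n,s,\deg\Delta)$ be such that there is a homomorphism $R_0\to\bar{\mathbb F}_p$. This holds for all large $p$. The values of $(\lambda_1,\ldots,\lambda_n)$ in $\bar{\mathbb F}_p^{\,n}$ for which $\kappa=z^{n-1}$ form a translate of $\Fp^n$. The polynomial $\Delta$ does not vanish identically on this set. So there is a maximal ideal $\mm$ of $R$ modulo which $\kappa=z^{n-1}$. The ring $S=R_\mm/pR_\mm$ is regular, and we let $\pp$ be the kernel of $R\to S$.

The differentials $d\lambda_1,\ldots,d\lambda_n$ are independent relative to $R_0/p$ at the closed point of $\Spec S$. This gives (i). Since $d\mu_j=-d\lambda_j$, it also gives $\kappa(0)\notin\mm^2S$. The leading coefficient of $\kappa$ is a unit of $S$ and the others lie in $\mm S$. By Eisenstein's criterion, $\kappa$ is irreducible over the normal domain $S$, hence over $k$. It is separable because $n-1<p$.

Thus $q$ is a constant times $\ell_1^p\cdots\ell_{n-1}^p$, with distinct linear forms $\ell_i$ that are conjugate over $k$. Suppose that $\ell$ violates (ii). Since $T$ is squarefree, $\ell$ is one of the $\ell_i$. By conjugation, $q$ divides $P_0,\ldots,P_{p-1}$. As $dq=0$, the polynomial $(P_0+\cdots+P_s)/q$ solves the system of Lemma \ref{lem:nonab} over $k$. This is a contradiction.
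\end{proof}

We can now describe the first denominator of a conjugacy.

\begin{lemma}\label{lem:key}
Let $\pp$ be as in Lemma \ref{lem:good}, let $\omega'$ be integral, and let $g\in\{x,y\}$. Let $\Phi$ be a conjugacy from $\omega$ to $\omega'$ over $K[x,y,1/g]$ such that $V_1,\ldots,V_{N-1}$ are integral, where $p\mid N$. If $e\geq1$ and $p^e\omega_0(V_N)$ is integral, then its reduction is $\Gamma P_0$, with $\Gamma\in k[x,y,1/g]$ homogeneous of degree $N-p(n-1)$.
\end{lemma}

\begin{proof}
In \eqref{eq:linear}, $\eta$, $v$ and $1/v$ are integral. Write $\omega(U)=h_N+h_{N+1}+\cdots$, so that $h_N=\omega_0(V_N)$. Then $D_\omega(\omega(U))$ is integral in all weights less than $2N$, and in particular in weights less than $N+p$. By \eqref{eq:integral} and induction, $p^eh_{N+s}$ is integral for $0\leq s<p$. The reductions $\bar h_{N+s}$ of these functions satisfy
\[ D_\omega(\bar h_N+\cdots+\bar h_{N+p-1})=O(N+p). \]
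By Lemma \ref{lem:D0}(a), $\Gamma=\bar h_N/(Tq)$ lies in $k(x^p,y^p)$. So $D_\omega(\Gamma P)=0$, and $\Gamma P$ has leading term $\bar h_N$. Since $D_0$ is injective in the weights $N+1,\ldots,N+p-1$, we obtain
\[ \Gamma P_s=\bar h_{N+s}\in k[x,y,1/g],\qquad 0\leq s<p. \]
The order of each pole of $\Gamma$ is a multiple of $p$. A pole along a line $\ell=0$ other than $g=0$ would therefore contradict Lemma \ref{lem:good}(ii).
\end{proof}

\section{Proof of the Theorems}

The main step is to remove the poles of a conjugacy between arithmetic forms.

\begin{proposition}\label{prop:poles}
Let $\omega_0$ be generic and let $\omega,\omega'\in\V(\omega_0)$ be arithmetic, with $\rho_\omega$ non--abelian. If there is a conjugacy from $\omega$ to $\omega'$, then there is a formal conjugacy.
\end{proposition}

\begin{proof}
Suppose that $V_1,\ldots,V_{m-1}$ are polynomial. By Lemma \ref{lem:modify}(b), $h=\omega_0(V_m)$ is a polynomial. If $h\in(A_0,B_0)$, then Lemma \ref{lem:modify}(a) allows us to make $V_m$ polynomial. So it suffices to derive a contradiction from $h\notin(A_0,B_0)$. In that case $n+1+m\leq2n-2$, that is, $m\leq n-3$.

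Write $hY_y-hY_x=fX_0$, where $f$ is a homogeneous Laurent polynomial. It contains a term $c\,x^{-a}y^{-b}$ with $c\neq0$ and $a,b\geq1$. Otherwise $f=f_y-f_x$ with $f_g\in\C[x,y,1/g]$, and $hY_y-f_yX_0=hY_x-f_xX_0$ would be a polynomial vector field on which $\omega_0$ takes the value $h$. Let $R$ contain $1/c$ and the coefficients of $\omega,\omega',h,V_1,\ldots,V_{m-1}$. Take $\pp$ as in Lemma \ref{lem:good}.

For $m<N\leq pm$ we construct by induction conjugacies
\[ \Phi_g=\id+V_1+\cdots+V_{m-1}+hY_g+V^g_{m+1}+\cdots\qquad(g=x,y) \]
over $K[x,y,1/g]$ that are integral in weights less than $N$. They exist for $N=m+1$ by Lemma \ref{lem:modify}. Given them for $N$, put $h_g=\omega_0(V_N^g)$. If $h_x$ and $h_y$ are integral, we replace $V_N^g$ by $h_gY_g$ and pass to $N+1$. By \eqref{eq:rec} and \eqref{eq:integral} this is the case when $p\nmid N$. Assume from now on that $p\mid N$.

We first compare $h_x$ and $h_y$. The transformation $\Theta=\Phi_x^{-1}\circ\Phi_y$ is integral in weights less than $N$, and its term $\Theta_N$ of weight $N$ differs from $V_N^y-V_N^x$ by an integral vector field. By Lemma \ref{lem:modify}(c), $\Theta=\exp(uX)$ with $u=u_m+u_{m+1}+\cdots$, where $u_iX_0$ has weight $i$ and $u_m=f$. The term $(uX)^r(\id)/r!$ is $O(rm)$, so only $r<p$ contributes in weights less than $pm$. It follows by induction on $i$ that $u_i$ is integral for $i<N$. Modulo integral vector fields we therefore have
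\[ \Theta_N\equiv u_NX_0\quad(N<pm),\qquad \Theta_N\equiv u_NX_0+\frac{(fX_0)^p(\id)}{p!}\quad(N=pm). \]
Over $k$, Hochschild's formula says that $(fX_0)^p-f^pX_0^p$ is a multiple of $X_0$. Apply $\omega_0$ and use $(p-1)!\equiv-1$. We find that $h_y-h_x$ is integral if $N<pm$. If $N=pm$, then $p(h_y-h_x)$ is integral and
\begin{equation}\label{eq:jump}
p\,(h_y-h_x)\equiv-f^pP_0\pmod{\pp}.
\end{equation}

Now choose $e\geq1$ such that $p^eh_x$ and $p^eh_y$ are integral. By Lemma \ref{lem:key} their reductions are $\Gamma_xP_0$ and $\Gamma_yP_0$, where $\Gamma_g\in k[x,y,1/g]$ has degree $N-p(n-1)<0$. If $e\geq2$ or $N<pm$, the comparison above gives $\Gamma_x=\Gamma_y$. This common value is a polynomial of negative degree, so it is zero, and $e$ can be lowered by one.

For $N<pm$ we conclude that $h_x$ and $h_y$ are integral, and the induction continues. For $N=pm$ we may take $e=1$, and \eqref{eq:jump} gives
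\[ \Gamma_y-\Gamma_x=-f^p. \]
The monomial $x^{-pa}y^{-pb}$ has coefficient $-c^p\neq0$ on the right, and occurs in neither $\Gamma_x$ nor $\Gamma_y$. This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may replace $\omega$ and $\omega'$ by arithmetic forms. After pulling back $\omega'$ by a homothety and rescaling it, the germ $\sigma$ that conjugates the holonomies is tangent to the identity. Lemma \ref{lem:hol} gives a conjugacy, Proposition \ref{prop:poles} a formal one, and Lemma \ref{lem:conv} a convergent one. Note that if $\sigma$ was tangent to the identity from the start, so is the resulting analytic conjugacy.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:glue}]
Take thin neighborhoods $M_x$ and $M_y$ of the discs $|t|<2$ and $|t|>1/2$ of $E$. The terms of $fX$ have positive weight. So $fX$ is holomorphic near the annulus $1/2<|t|<2$, and its time--one map fixes this annulus pointwise and acts trivially on its normal bundle. Gluing $M_x$ and $M_y$ by this map gives a foliated neighborhood of a rational curve of self--intersection $-1$, which contracts to a smooth point. This defines $\F_f$.

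Choose coordinates on the contraction compatible with the identification of $E$ and of its normal bundle. The singular points on $E$ are unchanged, so $\F_f$ has leading part $\omega_0$. The gluing moves points along their leaves, so the holonomies are conjugate by a germ tangent to the identity. The inclusions of $M_x$ and $M_y$ are given by series $\Phi_g=\id+O(1)$, whose terms are homogeneous and holomorphic over the respective discs, and $\Phi_y=\Phi_x\circ\exp(fX)$.

Suppose that $f\neq0$ and that $\F_f$ is algebraizable. The proof of Theorem \ref{thm:main} gives an analytic conjugacy $\Phi$ from $\omega$ to $\F_f$, tangent to the identity. The series $\Theta_g=\Phi^{-1}\circ\Phi_g$ preserve the foliation of $\omega$ and satisfy $\Theta_y=\Theta_x\circ\exp(fX)$. Let $i\geq1$ be the first weight in which one of them has a non--zero term, and call these terms $U_x,U_y$. Then $i\leq n-3$ and $U_y-U_x=f_iX_0$, where $f_i$ is a homogeneous component of $f$, possibly zero.

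So $\omega_0(U_x)=\omega_0(U_y)$ is a polynomial. It is killed by $D_0$, hence zero. Thus $U_g=u_gX_0$, where $u_g$ has negative degree and is holomorphic over its disc, and $u_y-u_x=f_i$. The Laurent expansions of $u_x$, $u_y$ and $f_i$ have no monomial in common. All three therefore vanish, contrary to the choice of $i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:solvable}]
The form \eqref{eq:bernoulli} is polynomial. For the converse, by Theorem \ref{thm:main} it suffices to realize the holonomy of $\omega$ by such a form. We use the following result (\cite{CM}, see also \cite[\S6]{IY}). A solvable non--abelian subgroup of $\Diff(\C,0)$ containing an element whose multiplier is not a root of unity is analytically conjugate, for some $\nu\geq1$, to a group of maps $x\mapsto ax(1+cx^\nu)^{-1/\nu}$.

These maps are affine in $w=x^{-\nu}$. The linear parts form a non--trivial character $\chi$ determined by $\omega_0$ and $\nu$. Up to conjugation by a translation, the representation is thus given by a class in $H^1(\pi_1(E^*),\chi)$. This space has dimension $n-1$, since $\pi_1(E^*)$ is free of rank $n$.

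Take $l_j=y-t_jx$ and $\deg b=n-1+\nu$. The foliation \eqref{eq:bernoulli} becomes
\[ w'=\nu\theta w+\nu r,\qquad r=b(1,t)/T(1,t). \]
Its class depends linearly on $b$, and vanishes exactly when this equation has a single--valued solution. Such a solution is rational. It has no finite pole, because $r$ has simple poles and $\lambda_j\notin\Q$. Its degree is at most $\nu$, because $\theta\sim1/t$ and $r=O(t^{\nu-2})$ at infinity. Finally it determines $b$. So the kernel has dimension at most $\nu+1$ in a space of dimension $n+\nu$, and every class is realized.

For the last assertion, take $b$ with non--zero class, so that the holonomy is non--abelian. For $n\geq4$, Corollary \ref{cor:glue} gives a non--algebraizable germ $\F_f$, defined by a form $\omega_f$. Put $J=\prod(t-t_j)^{-\nu\lambda_j}$. The first integral $H=Jw-\nu\int Jr\,dt$ is preserved by the gluing, and $dH$ is well defined up to constant factors. So $dH=M\omega_f$, where $dM/M$ is a closed meromorphic form near $E$, hence at the origin. Thus $H$ is a Liouvillian first integral of $\F_f$.
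\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Call the form $\omega$, and suppose that it is conjugate to an arithmetic form $\omega'\in\V(\omega_0)$ with coefficients in $R$, by a map tangent to the identity.

We first choose $\pp$, with $p\geq5$, so that no $\lambda_j$ reduces into $\Fp$. For a transcendental $\lambda_j$ it suffices to make $R$ smooth over $\Z[\lambda_j]$. The number of algebraic $\lambda_j$ is $0$, $1$ or $3$, and some Galois automorphism moves all of them. Otherwise a finite Galois group would be the union of the three stabilizers. By Scorza's theorem on groups covered by three proper subgroups, these would be distinct and of index two. The $\lambda_j$ would then generate three distinct quadratic fields, which is incompatible with $\sum\lambda_j=1$. By Chebotarev's theorem we can take $p$ large and $\pp$ above a prime having this automorphism as Frobenius.

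Write $\omega=\omega^\flat+x^2b^\sharp(x\,dy-y\,dx)$ with $b^\sharp=\sum_{j\geq p}x^j/j!$. Then $\omega^\flat$ is integral and the second summand is $O(p+1)$. Below, $P$ refers to the reduction of $\omega^\flat$. Since $n=2$, the ideal $(A_0,B_0)$ contains all forms of degree at least $3$. By Lemma \ref{lem:modify} and \eqref{eq:integral}, there is a formal conjugacy over $K$ that is integral in weights less than $p$.

Apply \eqref{eq:linear} with $N=p$, and put $h=\omega(U)=h_p+h_{p+1}+\cdots$. Since $\omega\wedge(x\,dy-y\,dx)=T\,dx\wedge dy$, we find that
\begin{equation}\label{eq:exp}
D_\omega h+x^2b^\sharp\,T\,dx\wedge dy\quad\text{is integral in weights at most }p+2.
\end{equation}

We claim that $ph_p$ is integral. If not, let $e\geq2$ be minimal such that $p^eh_p=Tx^p\phi$ is integral. By Lemma \ref{lem:D0}(a), and since $T$ is squarefree, the reduction of $\phi$ is $\alpha+\beta t^p$ with $(\alpha,\beta)\neq(0,0)$. Also $\phi'\equiv p\theta\phi$ modulo $p^2$, where $\theta=\lambda_1/t+\lambda_2/(t-1)$. Taking residues at $0$ and $1$ gives $\lambda_1\alpha=\lambda_2(\alpha+\beta)=0$ in $k$, a contradiction.

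By \eqref{eq:integral}, $ph_{p+1}$ and $ph_{p+2}$ are integral as well. Let $\bar h$ be the reduction of $p(h_p+h_{p+1}+h_{p+2})$. As $pb^\sharp\equiv-x^p(1+x+\cdots)$, \eqref{eq:exp} gives
\[ D_{\omega^\flat}\bar h=x^{p+2}(1+x)\,T\,dx\wedge dy+O(p+3). \]
The leading term of $\bar h$ is $T$ times a linear combination of $x^p$ and $y^p$. By Lemma \ref{lem:P0}, $P_0=T(\mu_1x^p+\mu_0y^p)$ with $\mu_0\neq0$. So there are $\alpha,\beta\in k$ such that $\tilde h=\bar h-\alpha x^pT-\beta P$ is $O(p+1)$. Taking the Lie derivative of $\omega$ along the radial vector field gives $D_\omega T=-x^2(xe^x)'\,T\,dx\wedge dy$. Hence
\[ D_{\omega^\flat}\tilde h=x^{p+2}\big((1+\alpha)+(1+2\alpha)x\big)\,T\,dx\wedge dy+O(p+3). \]
The two coefficients cannot both vanish. So the leading term of $\tilde h$ is a polynomial $Tx^i\phi(t)$, with $i\in\{p+1,p+2\}$, whose image under $D_0$ is a non--zero multiple of $x^{i+1}T\,dx\wedge dy$. Since $T=x^3t(1-t)$, formula \eqref{eq:D0} says that
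\[ t(1-t)(\phi'-i\theta\phi)\quad\text{is a non--zero constant.} \]

The function $\phi$ has at most simple poles, at $0$ and $1$. A pole would persist in this expression, because $1+i\lambda_1$ and $1+i\lambda_2$ are non--zero in $k$. So $\phi$ is a polynomial, of degree $d$ say. The expression then has degree $d+1\geq1$, because $d-i+i\lambda_0\neq0$ in $k$. This contradiction proves the theorem.
\end{proof}

\end{document}
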